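\documentclass[12pt]{iopart}
\usepackage{amssymb,amsfonts}

\begin{document}
\title{Two cylinders at short distances: the complete singular part of the Casimir energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a single short distance formula for the Casimir interaction energy
of two parallel, perfectly conducting cylinders. It covers concentric,
eccentric and exterior cylinders and a cylinder facing a plane. Its error is
shown to remain bounded, uniformly in the geometry, as the gap closes. For
nearly equal radii it gives the next to next to leading order at any
eccentricity. For a gap $d\to0$ at fixed radii it gives every divergent term
of the energy. These include the terms in $d^{-1/2}$ and $\ln d$, which lie
beyond the known corrections to the proximity approximation and are obtained
in closed form.
\end{abstract}

\vspace{2pc}\noindent{\it Keywords}: Casimir effect, proximity force
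approximation, eccentric cylinders

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Casimir forces are measured at separations much smaller than the radii of
curvature of the bodies. For cylinders the interaction energy is known exactly
in terms of infinite determinants \cite{exact,emig}, but these are hardest to
evaluate at just such separations. One therefore looks for corrections to the
Proximity Force Approximation (PFA).

Lombardo, Mazzitelli and Villar \cite{lmv} obtained the first two corrections
for concentric cylinders, where the matrices are diagonal (see also
\cite{teoc}). Less is known without rotational symmetry. Let $\xi$ be the
ratio of the gap to the effective radius. The correction of order $\xi$ was
found by Bordag \cite{bordag} for a cylinder and a plane, and by Teo
\cite{teo} for two cylinders. It also follows from the derivative expansion
\cite{de}. Recently Fosco and Mazzitelli \cite{fm} showed that, for a cylinder
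and a plane, the massless Neumann mode of the gap adds a term of order
$\xi^{3/2}$. Since the PFA energy grows as $\xi^{-5/2}$, these results still
leave an error that diverges at contact.

Here we determine the energy up to a bounded error, for all these
configurations at once. In Section 2 we write it as a sum over closed paths in
bipolar coordinates. In Sections 3 and 4 we evaluate the contributions of the
massive modes and of the massless mode, and bound what is left out. The main
result, Eqs.~(\ref{TM}) and (\ref{TE}), is presented in Section 5, together
with its limiting cases and independent checks. To our knowledge the uniform
formula, its error bound, and the coefficients of $\xi^2$ and
$\xi^{5/2}\ln\xi$ that follow from it are new.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The exact energy in bipolar coordinates}

We consider two shells of length $L\to\infty$ and radii $a$ and $|b|$, at a
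minimum distance $d$. We take $b>a$ when the second shell encloses the first,
$b=\infty$ when it is a plane, and $b\le-a$ when the shells are exterior to
each other. We define
\begin{equation}
\frac1R=\frac1a-\frac1b,\qquad \xi=\frac dR,\qquad \nu=\frac{R^2}{ab}.
\end{equation}
In bipolar coordinates the transverse metric is $W(du^2+dv^2)$, with
\begin{equation}
W=\frac{\ell^2}{(\cosh u-\cos v)^2},\qquad -\pi\le v\le\pi . \label{W}
\end{equation}
The region between the shells is the periodic strip $u_b<u<u_a$, where
$\sinh u_a=\ell/a$ and $\sinh u_b=\ell/b$. Its width $w=u_a-u_b$ and the
length $\ell$ are given by
\begin{equation}
\cosh w=1+\xi-\frac{\nu\xi^2}{2},\qquad
\ell=\frac{R\sinh w}{1-\nu\xi}. \label{wl}
\end{equation}
Concentric cylinders are the limit $\ell\to\infty$, with $w=\ln(b/a)$.

We assume $w\le1$ and set $\hbar=c=1$. Until Section 5 we also set $a=1$.
The symbols $C$, $O(\cdot)$ and $\asymp$ (bounded above and below by
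multiples of) always involve constants independent of the geometry.

\subsection{A sum over loops}

The energy is the sum of a TM (Dirichlet, $\sigma=-1$) and a TE (Neumann,
$\sigma=1$) part. We write $n_\sigma=(1+\sigma)/2$. Each part equals
$(L/4\pi)\int_0^\infty dy\,y\ln M(iy)$, where $M$ is the ratio of determinants
of Ref.~\cite{exact}. In proper time form,
\begin{equation}
\frac EL=-\frac1{8\pi}\int_0^\infty\frac{dT}{T^2}\,
{\rm Tr}\left(e^{T\Delta_{12}}-e^{T\Delta_1}-e^{T\Delta_2}+e^{T\Delta}\right).
\label{exact}
\end{equation}
Here $\Delta$ is the Laplacian of the transverse plane, and the subscripts
list the circles on which the boundary condition is imposed.

As in the worldline approach \cite{gies}, we write each heat trace $K(T)$ as
an integral over closed Brownian paths, absorbed or reflected at the circles.
Including the factor $dT/T$ gives the loop measure $\mu$, so that
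$\int d\mu\,f(T)=\int dT\,K(T)f(T)/T$. This measure is unchanged when the
metric is multiplied by a function, since the resulting change of clock only
redistributes the starting point along the loop \cite{lw,lejan}. The same
holds with reflecting walls and in one dimension. We may therefore use loops
of the flat metric $du^2+dv^2$. A loop of duration $t$ in that metric has
\begin{equation}
T=t\,\overline W,
\end{equation}
where the bar is the time average along the loop. This invariance was applied
to determinants of Laplacians in Ref.~\cite{apps}. Its advantage here is that
the motions in $u$ and $v$ are independent, and only the first one feels the
walls.

We will need a bound on large loops. Let $\Gamma$ and $\Gamma'$ be disjoint
compact sets. Start a path at $x\in\Gamma$, stop it when it reaches $\Gamma'$,
and weight it with $e^{-zT}$. Suppose that the distribution of its end point
has mass at most $p(z)=1/\cosh\sqrt{zT_*}$, and is bounded by $Cp(z)$ times a
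probability measure independent of $x$. Cutting loops at their successive
passages from $\Gamma$ to $\Gamma'$, the integral of $e^{-zT}$ over the loops
that meet both sets becomes the multiple scattering series
$\sum_{n\ge1}n^{-1}{\rm Tr}\,{\cal R}_z^n$, where ${\cal R}_z$ is the kernel
of one round trip \cite{lejan}. Our assumptions give
${\rm Tr}\,{\cal R}_z^n\le Cp^n$. Integrating over $z$,
\begin{equation}
\int_{{\rm meets}\ \Gamma,\,\Gamma'}\frac{d\mu}{T}
\le-C\int_0^\infty dz\,\ln\left(1-p(z)\right)=O(1/T_*). \label{cross}
\end{equation}

\subsection{Reduction to the region between the shells}

Place the origin on the axis of the first cylinder. Let $r_c=1000$ if
$|b|\le100$, and $r_c=10$ otherwise. As $d\le we^w<3$, the second circle
either avoids the ring $r_c/2\le|x|\le r_c$ or crosses it transversally. We
close the plane into a smooth sphere by multiplying its metric by a fixed
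function $0<\Phi(|x|)\le1$, equal to $1$ for $|x|\le r_c$ and proportional to
$|x|^{-4}$ for $|x|\ge2r_c$.

This changes Eq.~(\ref{exact}) by $O(1)$. Indeed, loops that miss one of the
circles cancel among the four terms. The others are affected only if they meet
both $\Gamma=\{|x|=r_c\}$ and $\Gamma'=\{|x|=r_c/2\}$, and then $1/T$ changes
by less than its new value. The bound (\ref{cross}) applies with
$T_*\asymp1$, because a path from $\Gamma$ must first cross a ring of fixed
width to reach $|x|=3r_c/4$. From there, on each side of a reflecting wall, the
hitting distributions on $\Gamma'$ are comparable by Harnack's inequality.
Absorbed loops are a subset of the free ones.

All the regions are now compact. For each of them let
$Z(s)=\int d\mu\,T^s$, defined as the sum of the analytic continuations of the
parts with $T<1$ and $T>1$. Then $E/L$ is $-1/8\pi$ times a signed sum of
finite parts (f.p.) at $s=-1$. Except for the strip, each region is the whole
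sphere or a disc whose boundary belongs to a compact family of circles. Their
heat kernel expansions are uniform, so their finite parts are bounded. From
now on $Z$ refers to the strip, and
\begin{equation}
E/L=-\frac1{8\pi}\,{\rm f.p.}\,Z(-1)+O(1). \label{EZ}
\end{equation}
For a given geometry $T/t$ lies between two positive constants, so we may
split the loops at $t=w^2$ instead of $T=1$.

The local scales of the problem are
\begin{equation}
\tau=\tanh u_a,\qquad r(v)=\sqrt{\tau^2+v^2},\qquad
\eta=\frac wr,\qquad \gamma=\frac{w\tau}{r^2}.
\end{equation}
Since $w\le\min(1,2u_a)$, we have $w\le C\tau$ and $\eta^2\le C\gamma$. From
Eq.~(\ref{W}),
\begin{equation}
W\asymp\tau^2/r^4,\qquad
|\partial_u^i\partial_v^jW|\le C_{ij}W r^{-i-j} \label{symbol}
\end{equation}
in the strip, and within a small multiple of $r$ from it. Inside the strip
there is a further factor $\tau/r$ when $i$ is odd, because (\ref{W}) is even
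in $u$.

The factor $\Phi$ affects the strip only if $b>100$ or $b<0$. In these cases
$w\asymp\tau\asymp u_a$, and $\Phi=1$ unless $|v|\le C\tau$. In that region the
map $x=\ell\coth[(u+iv)/2]-\cosh u_a$, written in the variable $(u+iv)/u_a$,
tends to a M\"obius map as $u_a\to0$. Hence $\Phi W$, which we keep calling
$W$, obeys the stated bounds in all cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The massive modes}

The transverse modes of the strip have wave numbers $k=k_m=\pi m/w$, with
$m\ge1$ for TM and $m\ge0$ for TE. Following the idea of Ref.~\cite{fm}, we
treat the mode $m=0$ separately. Let $\langle\cdot\rangle$ be the average over
$u$ across the strip, and let $W_0(v)=\langle W\rangle$. We denote by $Z_0(s)$
the integral of $(t\overline{W_0})^s$ over the loops of the variable $v$
alone. Then
\begin{equation}
Z(s)-n_\sigma Z_0(s)=\int_{-\pi}^{\pi}dv\int_0^\infty dt\,t^{s-1}F(t,v),
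\label{F}
\end{equation}
where $F$ is the integral of $\overline W^{\,s}$ over the loops of duration
$t$ starting at $v$ and at any $u$, minus $n_\sigma$ times the corresponding
one dimensional integral.

\subsection{The local expansion}

Let $\bar u=(u_a+u_b)/2$ and $y=u-\bar u$. Outside averages, $W$ and its
derivatives will be taken at $u=\bar u$, and primes will denote $\partial_v$.
We expand $\overline W^{\,s}$ to second order in
$\delta W=W(u,v)-W_0(v)$. In the terms of order zero and one we keep up to
four derivatives. In the term of order two we freeze $v$ and replace
$\delta W$ by
\begin{equation}
q(y)=W_u\,y+\frac12W_{uu}\left(y^2-\frac{w^2}{12}\right).
\end{equation}
We call the result $P(t,v)$. Three ingredients are needed to compute it.

First, the displacement of a $v$ loop from its centre of mass is Gaussian. Its
covariance at a time difference $\lambda t$ is $t(\lambda^2-\lambda+1/6)$. Up
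to total derivatives, which account for the choice of starting point, the mean
of $\overline f^{\,s}$ for a function $f(v)$ is then, to fourth order,
\begin{equation}
f^s+\frac{st}{12}f^{s-1}f''
+t^2\left(\frac{s}{288}f^{s-1}f''''+\frac{7s(s-1)}{1440}f^{s-2}f''^{\,2}\right).
\label{vloop}
\end{equation}

Second, the $u$ loops have total mass $\sum_me^{-tk^2}$, and integrating
$\overline{\delta W}$ over them gives $\sum_me^{-tk^2}\overline{\delta W_m}$.
Here $\delta W_m(v)$ is the expectation value of $\delta W$ in the mode $m$.
It vanishes for $m=0$. For $m\ge1$, integration by parts gives
\begin{equation}
\delta W_m=\sigma\langle W\cos2k(u-u_b)\rangle
=\sigma\left(\frac{\langle W_{uu}\rangle}{4k^2}-\frac{W_{uuuu}}{16k^4}\right)
+O(W\eta^6). \label{first}
\end{equation}

Third, the integral of $\overline q^{\,2}$ over the $u$ loops is
$\sum_me^{-tk^2}(q_{mm}^2-2\varepsilon_m/t)$, where
$\varepsilon_m=\sum_{n\ne m}q_{mn}^2/(k_m^2-k_n^2)$ is the second order level
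shift. For $m\ge1$ one has $q_{mm}=\sigma W_{uu}/4k^2$ and, for $n\neq m$,
\[
q_{mn}=\pm\frac{q_y(w/2)-(-1)^{m+n}q_y(-w/2)}{w}
\left(\frac1{(k_m-k_n)^2}+\frac{\sigma}{(k_m+k_n)^2}\right),
\]
with an extra factor $1/\sqrt2$ if $n=0$. Thus $\varepsilon_m$ is half a sum
over all integers $n\ne\pm m$, which is done by partial fractions:
\begin{equation}
\varepsilon_m=\frac{\langle q^2\rangle}{4k^2}
+(1+6\sigma)\frac{\langle q_y^2\rangle}{16k^4}
-(3+10\sigma)\frac{W_{uu}^2}{32k^6}. \label{second}
\end{equation}
The three terms come from the poles of order four, the poles of order two, and
the omitted values of $n$, respectively.

\subsection{A bound on the error}

We now show that replacing $F$ by $P$ changes the finite part of
Eq.~(\ref{F}) by $O(1)$. We will use that
\begin{equation}
\int dv\,\frac{\gamma^3}{w^3W}\asymp\int\frac{\tau\,dv}{\tau^2+v^2}\le\pi .
\label{budget}
\end{equation}
Let $D$ be the largest displacement in $v$ of a loop from its starting point.
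Its distribution has a Gaussian tail of width $\sqrt t$, and
$1/\overline W\le C(1+D/r)^4/W$ by Eq.~(\ref{symbol}).

{\it Loops with $t<w^2$.} Those with $D>r/2$ contribute
$O(\eta^6/w^3W)$ per unit $v$, and so does any bounded, positive change of the
weight at such distances. Measure lengths in units of $w$ from the point
$(\bar u,v)$. By Eq.~(\ref{symbol}) we may write the weight as
$W\,G(\eta{\bf x})$, where $G$ is defined on the whole plane, lies between
positive constants and has bounded derivatives.

Decompose the measure of the $u$ loops into the free one, a correction for
each wall, and a correction from loops that touch both walls. The last one is
exponentially small as $t\to0$, together with its derivatives in $\eta$ and
$s$. In the others we rescale the loops by $\sqrt t$, about the starting point
or about the wall. They become $t^{-1}$ or $t^{-1/2}$ times integrals, with
Gaussian tails, of smooth functions of $(\sqrt t,\eta,s)$. The same is true of
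the term subtracted in $F$. The small $t$ expansion is therefore uniform and
can be differentiated in $\eta$. So, at fixed $G$, the residue and the finite
part of the $t$ integral are smooth functions of $\eta$ with bounded
derivatives. They are even by reflection symmetry, and their Taylor
polynomials of degree four have an error $O(\eta^6)$.

By parity in $y$ and in $v$, every monomial of these polynomials that is
missing from $P$ has four derivatives and at least two factors of odd order in
$\partial_u$. Examples are $W_uW_{uuu}$, $W_{uv}^2$ and $W_u^2W_{uu}$. Such
monomials, and the remainder, have relative size $O(\eta^4\tau^2/r^2)$.
Restoring the units gives a factor $(w^2W)^s/w$, which produces a logarithm in
the finite part. The total error is at most
\begin{equation}
C\int dv\,\frac w{r^2}\left(1+|\ln\gamma|\right)
\le C\frac w\tau\left(1+\left|\ln\frac w\tau\right|\right)=O(1).
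\label{short}
\end{equation}

{\it Loops with $t>w^2$.} Here we can set $s=-1$, and the $u$ loops have
bounded mass. We use the identity
\begin{equation}
\frac1{\overline W}=\frac1{\overline{W_0}}
-\frac{\overline{\delta W}}{\overline{W_0}^{\,2}}
+\frac{\overline{\delta W}^{\,2}}{\overline{W_0}^{\,2}\,\overline W}.
\label{identity}
\end{equation}
Integrate the first two terms over the $u$ loops. The mode $m=0$ cancels
exactly against $Z_0$. The other modes carry a factor $e^{-\pi^2t/w^2}$. The
Taylor terms of odd order average to zero, and the remainder is at most
$C(\eta+D/r)^6/W$. The error is thus $O(\eta^6/w^3W)$, which is covered by
Eq.~(\ref{budget}).

For the last term of Eq.~(\ref{identity}), choose points $v_j$ on the circle
with spacings $\asymp r$ and smaller than $r/10$. Call a loop wide if it
visits at least two of them. For the other loops $D<r/2$, and
$|\partial_v^j\delta W|\le C\gamma Wr^{-j}$ shows that this term equals
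\[
\overline q^{\,2}/W^3+{\cal L}+O\left((\gamma^3+\gamma^2D^2/r^2)/W\right),
\]
where ${\cal L}=O(\gamma^2D/rW)$ is linear in the displacement in $v$.
Integrated with $dt\,t^{-5/2}$, the remainder gives
$O((\gamma^3+\gamma^2\eta^2)/w^3W)$. Extending the first two terms to all
loops on the real line costs $O(\gamma^2/r^3W)$, since a wide loop has
$D\ge r/C$. After this extension ${\cal L}$ averages to zero and we recover
the term kept in $P$. Both errors are covered by Eq.~(\ref{budget}).

It remains to bound the exact contribution of the wide loops. Assign each one
to a point $v_j$ with the smallest $r$ among those it visits. Then
$|\overline{\delta W}|\le C\gamma(v_j)\overline{W_0}$ and
$\overline W\asymp\overline{W_0}$. The loop meets $\Gamma=\{v_j\}$ and
$\Gamma'=\{v_{j-1},v_{j+1}\}$, so Eq.~(\ref{cross}) applies in one dimension
with $T_*\asymp Wr^2$. The sum over $j$ is at most
\[
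C\sum_j\frac{\gamma^2}{Wr^2}\bigg|_{v_j}\asymp\sum_j\frac{w^2}{r(v_j)^2}
\le C\frac{w^2}{\tau^2}=O(1).
\]
This completes the bound.

\subsection{Summing over the modes}

The mode $m=0$ enters $P$ only through $\varepsilon_0$. This term is a pure
power of $t$, so its two analytic continuations cancel. For $m\ge1$ we insert
Eqs.~(\ref{vloop})--(\ref{second}), integrate over $t$ at large $s$ and sum
over $m$. The result is
\begin{equation}
\frac{\Gamma(s-\frac12)}{\sqrt{4\pi}}\sum_{j=0}^2
\left(\frac w\pi\right)^{2s-1+2j}\zeta(2s-1+2j)\int dv\,A_j , \label{sum}
\end{equation}
where $\zeta$ is the Riemann function and, with $h=(s-1)/(s-\frac32)$,
\begin{eqnarray}
\fl A_0=W_0^s-\frac{sh}4W^{s-2}\langle q^2\rangle,\nonumber\\
\fl A_1=sW_0^{s-1}\left(\frac\sigma4\langle W_{uu}\rangle
+\frac{s-\frac12}{12}W_0''\right)
-\frac{sh(1+6\sigma)}{16}W^{s-2}\langle q_y^2\rangle,\nonumber\\
\fl A_2=sW^s\Bigg\{-\frac{\sigma W_{uuuu}}{16W}
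+\frac{s-1+(3+10\sigma)h}{32}\,\frac{W_{uu}^2}{W^2}
+\frac{\sigma(s-\frac12)}{48}
\left((s-1)\frac{W_{uu}W''}{W^2}+\frac{W_{uu}''}W\right)\nonumber\\
+\left(s^2-\frac14\right)
\left(\frac{W''''}{288W}+\frac{7(s-1)W''^{\,2}}{1440W^2}\right)\Bigg\}.
\nonumber
\end{eqnarray}

We write $\doteq$ for equality up to terms that contribute $O(1)$ to the
energy. By Eq.~(\ref{budget}),
$1/W_0\doteq\langle1/W\rangle-\langle q^2\rangle/W^3$. In $A_1$ we can use
$\langle f\rangle\doteq f+w^2f_{uu}/24$. Terms with four derivatives can be
evaluated at $u=0$. For small $\tau$ the error of doing so is of the form
(\ref{short}), and otherwise these terms are themselves $O(1)$. Finally we
drop $\Phi$. Where it differs from one we have $r\asymp w$, and the resulting
expressions contribute $O(1)$ from that region, with or without $\Phi$.

At $u=0$, with $\rho=1-\cos v$,
\begin{eqnarray}
\frac{W_{uu}}W=-\frac2\rho,\qquad
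\frac{W_{uuuu}}W=\frac{18}{\rho^2}-\frac2\rho,\qquad
\frac{W_{uu}''}W=\frac{18}\rho-\frac{42}{\rho^2},\nonumber\\
\frac{W''}W=\frac{10}\rho-4,\qquad
\frac{W''''}W=\frac{210}{\rho^2}-\frac{130}\rho+16. \label{ratios}
\end{eqnarray}
Let $S=\sinh\bar u$ and $[f]=(\ell^2/2\pi)\int dv\,f$. At $s=-1$ all the
integrands are trigonometric polynomials, and
\begin{eqnarray}
\fl [\langle1/W\rangle]=1+\left(\frac12+S^2\right)\frac{\sinh w}w,\qquad
[\langle q^2\rangle/W^3]\doteq\frac{S^2w^2}3+\frac{w^4}{180},\nonumber\\
\fl [\langle q_y^2\rangle/W^3]\doteq4S^2+\frac{w^2}3,\qquad
[\langle W_{uu}\rangle/W_0^2]\doteq-2+4S^2+\frac{w^2}3,\qquad
[W_0''/W_0^2]\doteq4.\nonumber
\end{eqnarray}
Therefore
\begin{equation}
\fl [A_0]\doteq\frac32+S^2+\frac{w^2}{12}-\frac{S^2w^2}{10}-\frac{w^4}{3600},
\qquad
[A_1]\doteq n_\sigma\left(1+\frac{2S^2}5+\frac{w^2}{30}\right). \label{A01}
\end{equation}

The term $j=2$ multiplies the pole $\zeta(2s+3)\simeq1/(2s+2)$, so we must
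keep $s$ free. The mean values of $1/\rho$ and $1/\rho^2$ with weight
$W^s\propto\rho^{-2s}$ are ratios of beta functions,
\[
x_1=\frac{2s}{4s+1},\qquad x_2=\frac{2s+1}{4s+3}\,x_1 .
\]
Eq.~(\ref{ratios}) then gives $[A_2]=sB(s)[W^s]$, with
\begin{eqnarray}
\fl B(s)=-\frac\sigma8(9x_2-x_1)+\frac{s-1+(3+10\sigma)h}8\,x_2
+\frac{\sigma(s-\frac12)}{48}\Big((s-1)(8x_1-20x_2)+18x_1-42x_2\Big)\nonumber\\
+\left(s^2-\frac14\right)\left(\frac{210x_2-130x_1+16}{288}
+\frac{7(s-1)(100x_2-80x_1+16)}{1440}\right).\nonumber
\end{eqnarray}
At $s=-1$ we have $(x_1,x_2,h)=(\frac23,\frac23,\frac45)$, with derivatives
$(\frac29,\frac{14}9,-\frac2{25})$. Taking the four terms in order,
\begin{eqnarray}
B(-1)=-\frac{2\sigma}3+\left(\frac1{30}+\frac{2\sigma}3\right)+0-\frac1{30}=0,
\nonumber\\
\frac{dB}{ds}(-1)=-\frac{31\sigma}{18}
+\left(\frac{127}{900}+\frac{67\sigma}{45}\right)+\frac\sigma3-\frac1{30}
=\frac{97+90\sigma}{900}.\nonumber
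\end{eqnarray}
The pole cancels for both polarizations and leaves a finite term. Using
$[1/W]=3/2$ at $u=0$, $\zeta(-3)=1/120$ and $\zeta(-1)=-1/12$,
Eqs.~(\ref{EZ}) and (\ref{sum}) give
\begin{equation}
\frac EL=\frac1{\ell^2}\left(-\frac{\pi^3[A_0]}{720w^3}+\frac{\pi[A_1]}{72w}
+\frac{(97+90\sigma)w}{7200\pi}\right)+n_\sigma{\cal E}_0+O(1),
\label{massive}
\end{equation}
where ${\cal E}_0=-{\rm f.p.}\,Z_0(-1)/8\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The massless mode}

Fosco and Mazzitelli \cite{fm} reduced the massless mode to a Schr\"odinger
problem, and evaluated its determinant for a parabolic gap. We need that
contribution and the first correction to it.

The function $Z_0$ is the Mellin transform of the heat trace $K_0(T)$ of
$-W_0^{-1}\partial_v^2$. If $\ell$ is bounded away from zero, $W_0$ belongs to
a bounded family of smooth positive functions and ${\cal E}_0=O(1)$. We thus
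take $\ell$ small. In the variable $x=\int_v^\pi\sqrt{W_0}\,dv$ the operator is
equivalent to $-\partial_x^2+V$ on a circle of length $\Lambda\asymp1$, with
$V=W_0^{-1/4}\partial_x^2W_0^{1/4}$.

Let $X=\ell\cot(v/2)$ and $Y=\ell^2+X^2$. For $|X|$ below a small constant,
Eq.~(\ref{W}) gives $dx/dX=g$, where
\begin{eqnarray}
g=\left\langle\left(1+Y\,\frac{\sinh^2(u/2)}{\ell^2}\right)^{-2}
\right\rangle^{1/2}=1-\Omega Y+O(Y^2),\nonumber\\
\Omega=\frac1{12}\left(1+\frac1b+\frac1{b^2}\right).
\end{eqnarray}
The function $g$ is analytic in $Y$, uniformly in the geometry. The potential
is $-1/2$ times the Schwarzian derivative of $v(x)$, and the chain rule for
that derivative yields
\[
V=\frac1{g^2}\left(V_*(X)+\frac{g_{XX}}{2g}-\frac{3g_X^2}{4g^2}\right),
\qquad V_*(X)=\frac{\ell^2}{(\ell^2+X^2)^2}.
\]
Since $x=X(1+O(Y))$, we obtain
\begin{equation}
V=V_*(x)-\Omega+U(x),\qquad
|U|\le C\left(\frac{\ell^2}{\ell^2+x^2}+\ell^2+x^2\right). \label{V}
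\end{equation}
This also holds on the rest of the circle, where $|x|\asymp1$ and $V=O(1)$ by
Eq.~(\ref{symbol}).

The operator is nonnegative and $V\ge-C$. Hence $K_0(T)\le K_0(1)\le C$ for
$T>1$, and this range contributes $O(1)$. For $T<1$ let
$H=-\partial_x^2+V_*$. Duhamel's formula gives
\begin{equation}
K_0(T)=e^{\Omega T}\left({\rm Tr}\,e^{-TH}
-T\int dx\,U(x)\,e^{-TH}(x,x)\right)+O(T^{3/2}). \label{duhamel}
\end{equation}
By the Feynman--Kac formula, $e^{-TH}(x,x)$ differs from the free kernel by at
most $CT^{-1/2}\min\{1,T/(\ell^2+x^2)\}$. The free kernel gives bounded finite
parts. The difference contributes at most
$C\int dx\,|U|(\ell^2+x^2)^{-1/2}=O(1)$ through the second term of
Eq.~(\ref{duhamel}). We may therefore drop $U$.

The same estimate allows us to remove or restore the tail of $V_*$ at
$|x|>\Lambda/4$, on the circle or on the line. Without that tail, the traces
relative to the free operator on the circle and on the line differ only
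through loops of size at least $\Lambda/2$, which contribute $O(1)$. Thus
\begin{equation}
{\cal E}_0=-\frac1{8\pi}\,{\rm f.p.}\int_0^1\frac{dT}{T^2}\,
e^{\Omega T}\chi(T/\ell^2)+O(1), \label{E0chi}
\end{equation}
where, on the real line,
\begin{equation}
\chi(T)={\rm Tr}\left(e^{T(\partial_x^2-(1+x^2)^{-2})}-e^{T\partial_x^2}\right)
=\frac{2T}\pi\int_0^\infty dp\,p\,\delta(p)\,e^{-Tp^2},
\end{equation}
and $\delta(p)$ is the phase of the transmission coefficient.

For small $T$, $\chi=-\sqrt{\pi T}/4+O(T^{3/2})$. The potential is positive,
so it has no bound or half-bound states, and it has a finite second moment.
The Wronskian of its Jost solutions is then continuously differentiable and
nonzero at $p=0$ \cite{dt}, and Levinson's theorem gives
$\delta(p)=-\pi/2+O(p)$. Hence $\chi=-1/2+O(T^{-1/2})$ for large $T$.
Inserting $e^{\Omega T}=1+\Omega T+O(T^2)$ in Eq.~(\ref{E0chi}) we find
\begin{equation}
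{\cal E}_0=-\frac{{\cal K}}{\ell^2}
+\frac{\Omega}{16\pi}\ln\left(1+\frac1{\ell^2}\right)+O(1), \label{E0}
\end{equation}
in a form valid for all $\ell$. The pure number
\begin{equation}
{\cal K}=\frac1{8\pi}\int_0^\infty\frac{dT}{T^2}
\left(\chi(T)+\frac{\sqrt{\pi T}}4\right) \label{K}
\end{equation}
is, up to normalization, the constant of the parabolic gap that was evaluated
numerically in Ref.~\cite{fm}. The logarithm arises from the shift $-\Omega$
in Eq.~(\ref{V}), which is absent in the parabolic approximation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short distances: a uniform formula and its limits}

We combine Eqs.~(\ref{A01}), (\ref{massive}) and (\ref{E0}), use the identity
$S^2=\sinh^2(w/2)+\ell^2/ab$, and restore $a$. This gives our main result:
\begin{eqnarray}
\fl\frac{E^{\rm TM}}L=-\frac{\pi^3}{720}\left\{
\frac1{ab}\left(\frac1{w^3}-\frac1{10w}\right)
+\frac1{\ell^2}\left(\frac3{2w^3}+\frac1{3w}-\frac w{225}\right)\right\}
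+\frac{7w}{7200\pi\ell^2}+O(a^{-2}), \label{TM}\\
\fl\frac{E^{\rm TE}}L=\frac{E^{\rm TM}}L+\frac\pi{180\,ab\,w}
+\frac1{\ell^2}\left(\frac\pi{72w}-{\cal K}+\frac{\pi w}{540}
+\frac w{40\pi}\right)\nonumber\\
+\frac1{192\pi}\left(\frac1{a^2}+\frac1{ab}+\frac1{b^2}\right)
\ln\left(1+\frac{a^2}{\ell^2}\right)+O(a^{-2}). \label{TE}
\end{eqnarray}
Here $w$ and $\ell$ are the elementary functions (\ref{wl}). The remainders
are bounded by $C/a^2$, with a single constant $C$ for all configurations with
$w\le1$. The electromagnetic energy is $E^{\rm TM}+E^{\rm TE}$.

\subsection{Nearly equal radii at any eccentricity}

Let $\alpha=b/a\to1$, with the axes a distance $\epsilon=e(b-a)$ apart and
$0\le e<1$ fixed. Eq.~(\ref{wl}) becomes
\[
4\sinh^2\frac w2=\frac{(\alpha-1)^2(1-e^2)}\alpha,\qquad
\frac{ab}{\ell^2}=\frac{e^2}{(1-e^2)\cosh^2(w/2)},
\]
and the electromagnetic energy is
\begin{eqnarray}
\fl E=-\frac{\pi^3L}{360a^2(\alpha-1)^3(1-e^2)^{5/2}}\Bigg\{
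\left(1+\frac{e^2}2\right)
\left(1+\frac{\alpha-1}2-\frac{(\alpha-1)^2}8\right)\nonumber\\
\fl\qquad+(\alpha-1)^2(1-e^2)\left(\frac1{40}-\frac2{\pi^2}
+e^2\left(\frac{29}{240}-\frac3{\pi^2}\right)\right)
+O\left((\alpha-1)^3\right)\Bigg\}. \label{ecc}
\end{eqnarray}
At $e=0$ the braces reduce to
$1+\frac12(\alpha-1)-(\frac1{10}+\frac2{\pi^2})(\alpha-1)^2$, which is the
result of Ref.~\cite{lmv}. For the separate polarizations, the second order
coefficients at $e=0$ are $-1/10$ (TM) and $-1/10-4/\pi^2$ (TE). These agree
with Ref.~\cite{teoc}, although Ref.~\cite{lmv} divides the same total
differently.

\subsection{Nearly touching cylinders, and a cylinder facing a plane}

Now let $d\to0$ with $a$ and $b$ fixed. For each polarization the PFA gives
$E_{\rm PFA}=-\pi^3L/(1920\sqrt2\,R^2\xi^{5/2})$. Expanding Eq.~(\ref{wl}) in
$\xi$ we obtain
\begin{eqnarray}
\fl\frac{E^{\rm TM}}{E_{\rm PFA}}=1+\frac7{36}(1+3\nu)\,\xi
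-\left(\frac{1871}{21600}+\frac{28}{15\pi^4}+\frac{127}{720}\nu
-\frac{19}{32}\nu^2\right)\xi^2+O(\xi^{5/2}), \label{cTM}\\
\fl\frac{E^{\rm TE}}{E_{\rm PFA}}=\frac{E^{\rm TM}}{E_{\rm PFA}}
-\frac{40}{3\pi^2}\,\xi+\frac{960\sqrt2\,{\cal K}}{\pi^3}\,\xi^{3/2}
+\left(\frac{2(1+3\nu)}{\pi^2}-\frac{48}{\pi^4}\right)\xi^2\nonumber\\
+\frac{10\sqrt2}{\pi^4}(1+3\nu)\,\xi^{5/2}\ln\xi+O(\xi^{5/2}). \label{cTE}
\end{eqnarray}
A cylinder facing a plane corresponds to $\nu=0$, and two equal exterior
cylinders to $\nu=-1/4$.

The linear terms are those of Refs.~\cite{bordag,teo}. The term in
$\xi^{3/2}$ is the one found for the plane in Ref.~\cite{fm}, and we see that
its coefficient is the same for every pair of cylinders. The remaining terms
are new. For the plane, the coefficient of $\xi^2$ is approximately $-0.106$
for TM and $-0.396$ for TE. There is no term in $\xi^2\ln\xi$, a form that has
been used in numerical fits \cite{fits}. The first logarithm appears half an
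order later, and only for TE modes.

\subsection{Independent checks}

The new coefficients at $\nu=0$ can be recovered without bipolar coordinates
if one assumes the derivative expansion \cite{de}. This is only a check, and
it plays no role in the derivation above. For a profile $\psi(x)$ above a
plane, integration by parts reduces the local terms with up to four
derivatives to
\[
-\frac{\pi^2L}{1440}\int\frac{dx}{\psi^3}
\left(f(\psi')+\beta_3\psi^2\psi''^{\,2}\right),\qquad
f(p)=1+\beta_1p^2+\beta_2p^4 .
\]

The function $f$ is fixed by a wedge of angle $\varphi$. With
$Q=\pi^2/\varphi^2$, the method of images gives a pressure
$-(Q-1)(Q+11+10\sigma)/(480\pi^2x^4)$ at a distance $x$ from the edge. Hence
$f-p\,df/dp=(Q-1)(Q+11+10\sigma)\sin^4\varphi/\pi^4$ at $p=\tan\varphi$, and
\[
\beta_1=\frac23-\frac{20n_\sigma}{\pi^2},\qquad
\beta_2=-\frac{29}{135}+\frac1{3\pi^4}
+n_\sigma\left(\frac{80}{9\pi^2}+\frac{20}{3\pi^4}\right).
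\]

The coefficient $\beta_3$ is fixed by the form factors of a slightly deformed
plate (Eq.~(7) of Ref.~\cite{fm}). Apart from a single plate term, these are
proportional to the Fourier transforms of $(\nabla^2N)^2$ for TM and
$(\partial_i\partial_jN)^2$ for TE, where
$N=\coth(\pi|{\bf x}|/2)/8\pi|{\bf x}|$ in three dimensions. With
$\phi=\coth y$, their fourth moments give
\begin{eqnarray}
\beta_3&=&\frac3{2\pi^4}\,{\rm f.p.}\int_0^\infty dy
\left(y^4\phi_{yy}^2+8n_\sigma(\phi-y\phi_y)^2\right)\nonumber\\
&=&-\frac2{75}-\frac6{5\pi^4}
-n_\sigma\left(\frac4{3\pi^2}+\frac{28}{\pi^4}\right).\nonumber
\end{eqnarray}
For a circular profile the coefficient of $\xi^2$ is
$-\frac5{32}+\frac32\beta_1+4\beta_2+\frac83\beta_3$. This reproduces
Eqs.~(\ref{cTM}) and (\ref{cTE}) at $\nu=0$ exactly.

The logarithm can be checked with the effective action of the massless mode in
Eq.~(33) of Ref.~\cite{fm}, whose operator is
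$-\psi^{-1}\partial_x\psi(1-\psi'^2/3)\partial_x$. For $\psi=x^2/2+x^4/8+\dots$
its Schr\"odinger potential tends to $-1/12$ at small $x$. This is the value
of $-\Omega$ for a plane.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}

We have obtained the Casimir energy of two parallel conducting cylinders up to
an error that stays bounded when the gap closes. A single formula covers the
concentric and the nearly touching regimes, which had been treated by separate
methods, and all the configurations between them. It extends the second order
result of Ref.~\cite{lmv} to any eccentricity. At contact it shows that the
divergent terms are proportional to $d^{-5/2}$, $d^{-3/2}$, $d^{-1}$,
$d^{-1/2}$ and $\ln d$, and that there are no others.

All the coefficients are elementary except ${\cal K}$, which is given by the
convergent integral (\ref{K}). Our bound refers to the energy rather than the
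force, and we have not computed its constant. The bounded remainder receives
contributions from paths as large as the cylinders, so its evaluation would
require more than an expansion around the gap.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
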